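\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\epsilon}

\title{Short proofs for the Naming Game on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the naming game, $n$ agents try to settle on a name for an object through random pairwise conversations. Foxall proved that, starting from empty vocabularies, about $n/2$ words coexist until time $n^{1/2-o(1)}$, and he found the worst-case time to consensus from two words. We give short, self-contained proofs of both theorems, and extend the first to time $n^{1/2}/(\log n)^3$. The main observation is that the gains and losses in the rate at which a word is spoken nearly cancel. The only tools are an exponential martingale bound and Gronwall's inequality.
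\end{abstract}

\section{Introduction}
The naming game describes how a population with no coordinator can arrive at a shared convention. It goes back to Steels \cite{steels}. The version studied here was introduced in \cite{sharp} and explored by simulations and scaling arguments in \cite{depth}. Lanchier \cite{lanchier} obtained rigorous results for a biased game with two words, and Foxall \cite{foxall} for the original game on the complete graph. The purpose of this article is to simplify the proofs of the two main theorems of \cite{foxall}, of which we know no other proofs.

The agents form the set $V=\{1,\dots,n\}$. A word is labelled by its inventor, so the vocabulary of agent $i$ at time $t$ is a set $W_t(i)\subseteq V$. She is \emph{mute} if this set is empty. At rate one, each agent addresses a listener chosen uniformly among the other $n-1$.
\begin{itemize}
\item A mute speaker $i$ invents the word $i$, stores it and says it. Any other speaker says a uniformly chosen word of her vocabulary.
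\item If the word is new to the listener, the listener stores it. If not, there is an \emph{agreement}, and both participants forget every other word.
\end{itemize}
Write $V_t=\bigcup_i W_t(i)$ for the set of surviving words. Simulations show an early phase in which $|V_t|$ climbs to about $n/2$, a middle phase in which it hardly moves for a time of order $n^{1/2}$, and then a collapse. Like \cite{foxall}, we treat the early and middle phases, and the final phase in which two words are left.

\section{Construction and Main Results}
Let $N_t(i)=|W_t(i)|$, and let $p_t(i,\cdot)$ be the law of the word that $i$ would say at time $t$. It is uniform on $W_t(i)$, or the point mass at $i$ if $i$ is mute. The process is the finite Markov chain in which, for $i\ne j$, the \emph{conversation} ``$i$ says $w$ to $j$'' takes place at rate $p_t(i,w)/(n-1)$.

Throughout, $n$ is large, $L=\log n$, the constants in $O(\cdot)$ are absolute, and \emph{whp} means with probability tending to one as $n\to\infty$.

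\begin{theorem}\label{thm:mid}
Suppose that all agents are initially mute. Fix $\ep>0$ and put $a=(\frac12+\ep)L$ and $b=n^{1/2}/L^3$. Then whp
$$\sup_{a\le t\le b}\Big|\,|V_t|-\frac n2\,\Big|=O(n/L).$$
\end{theorem}

This contains \cite[Theorem 1]{foxall}, which has $b=n^{1/2-\ep}$ and error $o(n)$. We borrow the opening reduction from that paper: lost words are bounded by agreements, and the rate of agreements by the size of the largest \emph{cluster}, the cluster of a word being the set of agents who know it. The difficulty is to bound the clusters. In \cite{foxall} each is dominated by a branching process in a random environment, and the overlaps between clusters must then be estimated to keep the domination valid. Here we need no coupling and no information about overlaps. We apply Gronwall's inequality directly to the rate at which a word is spoken. Agreements on other words enter only through an average over the whole population, which a deterministic count controls.

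For the second result, suppose that every vocabulary is $\{A\}$, $\{B\}$ or $\{A,B\}$, for two words $A$ and $B$. The numbers $(X_t,Y_t,Z_t)$ of agents of these three types form a Markov chain. Let $T_c$ be the time at which it reaches $(n,0,0)$ or $(0,n,0)$.

\begin{theorem}\label{thm:final}
Let $\rho=\sqrt5-2$ and $\gamma=1+1/(2\rho)$. For every $\alpha>0$, as $n\to\infty$,
$$\sup_{(X,Y,Z)}\P_{(X,Y,Z)}\big(T_c>(\gamma+\alpha)L\big)\to0
\quad\hbox{and}\quad
\sup_{(X,Y,Z)}\P_{(X,Y,Z)}\big(T_c>(\gamma-\alpha)L\big)\to1,$$
where the suprema are over initial states.
\end{theorem}

This is \cite[Theorem 2]{foxall}. We keep the coordinates used there, but replace the seven stages of that proof by two polynomial potential functions and a coupon collector bound. Potential functions were used for a related three-state consensus protocol by Angluin, Aspnes and Eisenstat \cite{aae}.

Section \ref{sec:path} gives the martingale bound. Sections \ref{sec:mid} and \ref{sec:final}, which are independent of each other, prove Theorems \ref{thm:mid} and \ref{thm:final}. Both follow the usual plan of the differential equation method, a martingale estimate and then a deterministic Gronwall argument; see \cite{dn,warnke}.

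\section{A sample path estimate}\label{sec:path}
Consider a real process $\xi$ with deterministic initial value that changes only at conversations, by an amount $\Delta\xi$ determined by the current conversation and the earlier ones. Its \emph{drift} and \emph{diffusivity} are
$$\mu_t(\xi)=\sum(\hbox{rate})\,\Delta\xi,\qquad \sigma_t^2(\xi)=\sum(\hbox{rate})\,(\Delta\xi)^2,$$
summed over the conversations possible at time $t$. The process $\xi_t-\int_0^t\mu_s(\xi)\,ds$ is a local martingale. Suppose $\xi\ge0$ and $\mu_t(\xi)\le c_t\xi_t$, with $c_t$ a function of the configuration. Then $\xi_t\exp(-\int_0^tc_s\,ds)$ is a non-negative supermartingale, and the maximal inequality gives, for $K>0$,
\begin{equation}\label{eq:max}
\P\Big(\xi_t>K\xi_0\exp\Big(\int_0^tc_s\,ds\Big)\ \hbox{for some}\ t\ge0\Big)\le 1/K.
\end{equation}
The next bound is standard; compare \cite{freedman}, \cite{dn} and \cite[Lemma 3]{foxall}.

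\begin{lemma}\label{lem:conc}
Let $\theta,r>0$ and suppose $\theta|\Delta\xi|\le1$ always. With probability at least $1-2e^{-r}$,
$$\Big|\xi_t-\xi_0-\int_0^t\mu_s(\xi)\,ds\Big|\le\theta\int_0^t\sigma_s^2(\xi)\,ds+\frac r\theta\quad\hbox{for all}\ t\ge0.$$
\end{lemma}

\begin{proof}
As $e^x-1\le x+x^2$ for $|x|\le1$, we have $\mu(e^{\pm\theta\xi})\le(\pm\theta\mu(\xi)+\theta^2\sigma^2(\xi))e^{\pm\theta\xi}$. Apply \eqref{eq:max} to $e^{\theta\xi}$ and $e^{-\theta\xi}$ with $K=e^r$. (The argument for \eqref{eq:max} equally allows $c_t$ to depend on the earlier conversations.)
\end{proof}

Call $\xi$ a \emph{counter} if $\xi_0=0$ and $0\le\Delta\xi\le2$, so that $\sigma^2(\xi)\le2\mu(\xi)$. Put $\delta=1/L$. Taking $\theta=\delta/2$ and $r=2L$, we see that with probability at least $1-2n^{-2}$ a counter satisfies
\begin{equation}\label{eq:counter}
(1-\delta)\int_0^t\mu_s(\xi)\,ds-4L^2\ \le\ \xi_t\ \le\ (1+\delta)\int_0^t\mu_s(\xi)\,ds+4L^2\quad\hbox{for all}\ t\ge0.
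\end{equation}

\section{Early and middle phases}\label{sec:mid}
Let $C_t$ be the number of words invented by time $t$, and $A_t$ the number of agreements. An inventor keeps her word at least until she takes part in an agreement, and an agreement has two participants. Hence
$$C_t-2A_t\le|V_t|\le C_t.$$
Since $A_t$ is non-decreasing, Theorem \ref{thm:mid} follows from the next two statements.

\begin{proposition}\label{prop:create}
Whp, $C_t=n/2+O(n/L)$ for all $t\ge a$.
\end{proposition}

\begin{proposition}\label{prop:agree}
Whp, $A_b=O(n/L^2)$.
\end{proposition}

This section uses $O(n)$ counters in all, so whp every one of them satisfies \eqref{eq:counter}. We work on that event.

\subsection{Invention of words}
\begin{proof}[Proof of Proposition \ref{prop:create}]
The counter $C$ records conversations with a mute speaker. Let $C'$ record those with a mute listener. Every agent speaks at rate one and listens at rate one, so $C$ and $C'$ have the same drift, the number of mute agents. As $C_t\le n$, \eqref{eq:counter} shows that the integral of this drift is $O(n)$, and then that $C_t-C'_t=O(n/L)$ for all $t$.

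An agent is mute until her first conversation, so the probability that someone is mute at time $a$ is at most $ne^{-2a}=n^{-2\ep}$. Once nobody is mute, $C_t+C'_t=n$.
\end{proof}

\subsection{Survival of words}
Let $S_t$ be the size of the largest cluster, and put
$$R_t(w)=\sum_ip_t(i,w),\qquad h_t=\frac1{n-1}\sum_j\frac1{N_t(j)+1}.$$
Thus $R_t(w)$ is the rate at which $w$ is spoken, and $R_0(w)=1$.

The number of times that agent $j$ has listened is a counter with drift $1$, and $N_t(j)$ exceeds it by at most one. So \eqref{eq:counter} gives
\begin{equation}\label{eq:m}
N_t(j)+1\le m_t:=(1+\delta)(t+5L^2)\quad\hbox{for all}\ j\ \hbox{and}\ t.
\end{equation}
Each agent who knows $w$ therefore contributes at least $1/m_t$ to $R_t(w)$. Also, conversations occur at rate $n$, and given the speaker and the word, the listener knows the word with probability at most $S_t/(n-1)$. Hence
\begin{equation}\label{eq:SA}
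S_t\le m_t\max_wR_t(w)\qquad\hbox{and}\qquad\mu_t(A)\le2S_t.
\end{equation}

It remains to bound $R_t(w)$. It rises when someone hears $w$, and falls when someone who knows $w$ hears another word. We expect each effect to have relative rate about $1/t$. The first lemma sets one against the other.

\begin{lemma}\label{lem:R}
For all $w$ and $t$,
$$R_t(w)\le9L^2\exp\Big(\int_0^tc_s\,ds\Big),\quad\hbox{where}\quad
c_s=(1+\delta)\Big(h_s+\frac{2S_s}{n-1}\Big)-\frac{1-\delta}{m_s}.$$
\end{lemma}

\begin{proof}
Fix $w$. Define counters $G$ and $D$ as follows. When $i$ says $w'$ to $j$,
$$\Delta G=\1(w'=w)\cdot\begin{cases}1/(N(j)+1)&\hbox{if}\ w\notin W(j),\\ 2&\hbox{if}\ w\in W(j),\end{cases}
\qquad\quad\Delta D=\frac{p(j,w)}{N(j)+1},$$
with the right sides evaluated just before the conversation. We claim that $\Delta R(w)\le\Delta G-\Delta D$. If there is no agreement, then $p(i,\cdot)$ is unchanged and $p(j,w)$ becomes
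$$\frac{N(j)p(j,w)+\1(w'=w)}{N(j)+1}.$$
This is so even if $i$ or $j$ is mute, and it gives the claim with equality. If there is an agreement, then $\Delta R(w)=2\cdot\1(w'=w)-p(i,w)-p(j,w)$, and the claim holds again.

Each agent listens at rate one, and hears $w$ at rate at most $R(w)/(n-1)$. Summing over listeners and using \eqref{eq:m},
$$\mu_t(G)\le\Big(h_t+\frac{2S_t}{n-1}\Big)R_t(w),\qquad\mu_t(D)\ge\frac{R_t(w)}{m_t}.$$
By \eqref{eq:counter},
$$R_t(w)\le1+G_t-D_t\le9L^2+\int_0^tc_sR_s(w)\,ds.$$
Since $h_s\ge1/m_s$ by \eqref{eq:m}, we have $c_s\ge0$, and Gronwall's inequality applies.
\end{proof}

Agreements shrink vocabularies and so raise $h$. The second lemma limits their total effect.

\begin{lemma}\label{lem:h}
For all $t$,
$$(1-\delta)(n-1)\int_0^th_s\,ds\le(n+2A_t)(1+\log m_t)+4L^2.$$
\end{lemma}

\begin{proof}
Let $H$ be the counter that grows by $1/(N(j)+1)$ at each conversation, where $j$ is the listener and $N(j)$ is taken just beforehand. Its drift is $(n-1)h$, so by \eqref{eq:counter} it suffices to show $H_t\le(n+2A_t)(1+\log m_t)$.

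For each agent, list her conversations up to time $t$, and cut the list after every agreement in it. This makes at most $n+2A_t$ pieces in total. Until the last conversation of a piece, the agent's vocabulary never shrinks, and it grows whenever she listens. Her contributions to $H$ as a listener within one piece are thus reciprocals of distinct integers in $[1,m_t]$. Their sum is at most $1+\log m_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agree}]
Let $T$ be the largest time in $[0,b]$ with $\int_0^TS_s\,ds\le n/L$, and let $t\le T$. By \eqref{eq:counter} and \eqref{eq:SA}, $A_t=O(\delta n)$. Since $m_t\le n$, we have $\delta\log m_t\le1$, and Lemma \ref{lem:h} gives
$$(1+\delta)\int_0^th_s\,ds\le(1+O(\delta))(1+\log m_t)\le\log m_t+O(1).$$
On the other hand,
$$\int_0^t\frac{1-\delta}{m_s}\,ds=\frac{1-\delta}{1+\delta}\,\log\frac{m_t}{m_0}\ge\log m_t-\log m_0-2.$$
The term involving $S$ contributes $O(1/L)$ to $\int_0^tc_s\,ds$. The two occurrences of $\log m_t$ cancel, leaving $\int_0^tc_s\,ds\le\log m_0+O(1)$. By Lemma \ref{lem:R}, $R_t(w)=O(L^2m_0)=O(L^4)$ for all $w$ and all $t\le T$. Now \eqref{eq:SA} yields
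$$\int_0^TS_s\,ds=O(L^4\,b\,m_b)=O(n/L^2).$$
For large $n$ this is strictly less than $n/L$, so $T=b$ by continuity of the integral. A last use of \eqref{eq:counter} and \eqref{eq:SA} gives $A_b=O(n/L^2)$.
\end{proof}

This completes the proof of Theorem \ref{thm:mid}.

\section{Final phase}\label{sec:final}
\subsection{Transitions and drifts}
Slow the clock by the factor $(n-1)/n$, so that each ordered pair converses at rate $1/n$. This does not affect Theorem \ref{thm:final}. With $(x,y,z)=(X,Y,Z)/n$, the transitions that change $X$ are
$$X\to\begin{cases}X+1&\hbox{at rate}\ \frac32nxz,\\ X+2&\hbox{at rate}\ \frac12nz(z-1/n),\\ X-1&\hbox{at rate}\ nx(y+z/2).\end{cases}$$
Those that change $Y$ are symmetric, and no transition changes both. The total rate is at most $n$. Following \cite{foxall}, we track $z$ and the difference $u=x-y$, although we keep its sign. Using $x+y=1-z$ and $4xy=(1-z)^2-u^2$, we find
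\begin{align}
\mu(x)&=xz-xy+z(z-1/n),\qquad\mu(y)=yz-xy+z(z-1/n),\qquad\mu(u)=uz,\label{eq:xy}\\
\mu(z)&=2xy-z-z^2+2z/n=\tfrac12(\rho-z)(z+1/\rho)-\tfrac12u^2+2z/n,\label{eq:z}\\
n\sigma^2(u)&=2xy+2(1-z)z+4z(z-1/n)=\tfrac12(1-u^2)+(1-4/n)z+\tfrac52z^2.\nonumber
\end{align}
In particular,
\begin{equation}\label{eq:noise}
\tfrac12(1-u^2)\le n\sigma^2(u)\le4.
\end{equation}
For $\xi=z$ and $\xi=u^2$ the jumps are at most $4/n$, so $\sigma^2(\xi)\le16/n$. Lemma \ref{lem:conc} with $\theta=n^{1/2}$ and $r=L$ shows that whp both satisfy
\begin{equation}\label{eq:fluid}
\xi_t=\xi_0+\int_0^t\mu_s(\xi)\,ds+O(Ln^{-1/2})\quad\hbox{for all}\ t\le3L.
\end{equation}
Here and below, all estimates are uniform in the initial state.

\subsection{Breaking the tie and reaching consensus}
Put $\eta=L^{-1/3}$ and $\tau=\inf\{t:u_t^2\ge\eta\}$, so that $\tau\le T_c$. Call $(\lceil n/2\rceil,\lfloor n/2\rfloor,0)$ the \emph{balanced state}. We estimate $\tau$ first, and then $T_c-\tau$.

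\begin{proposition}\label{prop:tie}
From any initial state, whp $\tau\le(1/(2\rho)+o(1))L$. From the balanced state, whp $\tau=(1/(2\rho)+o(1))L$.
\end{proposition}

\begin{proof}
Let $U=nu^2f(z)$, where $f(z)=(1+\rho z)^4\in[1,3]$. This factor removes the dependence of the growth rate on $z$. Indeed $f'/f=4/(z+1/\rho)$, so \eqref{eq:z} gives
$$2z+\frac{f'(z)}{f(z)}\,\mu(z)=2\rho+O(u^2+1/n).$$
Expand the polynomial $u^2f(z)$ to second order along each jump. The jumps of $u$ and $z$ are $O(1/n)$, their total rate is at most $n$, and the second derivatives involving $z$ are $O(|u|)$. Therefore
$$\mu(U)=\big(2\rho+O(u^2+1/n)\big)U+f(z)\,n\sigma^2(u)+O(|u|+1/n).$$
Also $|\Delta U|=O(|u|+1/n)$, whence $\sigma^2(U)=O(U+1)$. Apply Lemma \ref{lem:conc} with $\theta=\eta$ and $r=1/\eta$, and use \eqref{eq:noise} and the fact that $u^2<\eta$ before $\tau$. For deterministic $\beta_\pm=2\rho+O(\eta)$, we obtain that whp, for all finite $t\le\tau$,
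\begin{equation}\label{eq:U}
\frac t3-\eta^{-2}+\beta_-\int_0^tU_s\,ds\ \le\ U_t\ \le\ U_0+13t+\eta^{-2}+\beta_+\int_0^tU_s\,ds.
\end{equation}

Let $t_0=6\eta^{-2}=o(L)$. For $t_0\le t\le\tau$ the left inequality gives $U_t\ge1+\beta_-\int_{t_0}^tU_s\,ds$, and hence $U_t\ge e^{\beta_-(t-t_0)}$. Since $U\le3n$, we get $\tau\le t_0+\log(3n)/\beta_-$. This is the first claim, and it implies $\tau\le3L$.

In the balanced state $U_0\le1$. The right inequality in \eqref{eq:U} and Gronwall's inequality then give $\eta n\le U_\tau\le O(L)e^{\beta_+\tau}$, which is the matching lower bound.
\end{proof}

\begin{proposition}\label{prop:upper}
From any state with $u_0^2\ge\eta$, whp $T_c\le(1+6\eta)L$.
\end{proposition}

\begin{proof}
We have $\mu(u^2)=2zu^2+\sigma^2(u)$, so by \eqref{eq:fluid}, whp
$$1\ge u_t^2\ge\frac\eta2+2\int_0^tz_su_s^2\,ds\quad\hbox{for all}\ t\le3L.$$
This shows first that $u_t^2\ge\eta/2$ on $[0,3L]$, and then that $\int_0^{3L}z_s\,ds\le1/\eta$.

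Let $F=xy+\eta z$. Before consensus, $\eta/n\le F\le1$. Since $x$ and $y$ never jump together, \eqref{eq:xy} gives
$$\mu(xy)=y\mu(x)+x\mu(y)\le-xy+3xyz+z^2.$$
Since $z/n\le z^2$, \eqref{eq:z} gives $\mu(z)\le2xy-z+z^2$. So in every state
$$\mu(F)\le-F+2\eta xy+z(3xy+2z)\le(-1+2\eta+3z/\eta)F.$$
By \eqref{eq:max} with $K=1/\eta$, whp
$$F_t\le\eta^{-1}\exp\big(-(1-2\eta)t+3\eta^{-2}\big)\quad\hbox{for all}\ t\le3L.$$
Recall that $L=\eta^{-3}$. At $t=(1+6\eta)L$ the right side equals $(\eta n)^{-1}\exp(-\eta^{-2}+12\eta^{-1})$, which is less than $\eta/n$ for large $n$. Consensus has therefore been reached by then.
\end{proof}

\begin{proposition}\label{prop:lower}
From the balanced state, whp $T_c-\tau\ge L-\log L$.
\end{proposition}

\begin{proof}
We have $z_0=0$, and since $\rho<1/4$, \eqref{eq:z} shows that $\mu(z)<0$ whenever $z>1/4$. Applying \eqref{eq:fluid} along each excursion above $1/4$, we see that whp $z_t\le1/4+o(1)$ for $t\le3L$. Moreover $\tau\le3L$ whp, and $u_\tau=o(1)$. So whp at time $\tau$ at least $n/3$ agents know only $A$, and at least $n/3$ know only $B$.

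An agent with a single word keeps it until she next listens. Consensus thus requires every member of one of these two groups to listen after time $\tau$. Agents listen independently, at rate at most one. The probability that this happens within a further time $t=L-\log L$ is at most $2(1-e^{-t})^{n/3}\le2n^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
Propositions \ref{prop:tie} and \ref{prop:upper}, with the strong Markov property at $\tau$, give $T_c\le(\gamma+o(1))L$ whp, uniformly in the initial state. Propositions \ref{prop:tie} and \ref{prop:lower} give $T_c\ge(\gamma-o(1))L$ whp from the balanced state.
\end{proof}

\end{document}
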